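\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BSS}{\mathcal{BSS}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\stab}{\stackrel{st}{\longrightarrow}}
\newcommand{\ucp}{\stackrel{\mbox{\tiny u.c.p.}}{\longrightarrow}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{A short proof of the central limit theorem for power variations of Brownian semi-stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the stable functional central limit theorem of Corcuera, Hedevang, Pakkanen and Podolskij \cite{CHPP} for power variations of Brownian semi-stationary ($\BSS$) processes. One argument covers differences of every order, with and without gaps. Gordin's decomposition and a summation by parts turn the statistic into a martingale, so that no chaos expansion, blocking or separate tightness argument is needed. We also show that for first order differences and certain powers $p<1$ the original statement needs an additional condition, and we determine this condition exactly.
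\end{abstract}

\section{Introduction} \label{Intro}

The subject of this paper is the high frequency behaviour of the \emph{Brownian semi-stationary} ($\BSS$) processes of Barndorff-Nielsen and Schmiegel \cite{BS09}. In the absence of drift such a process has the form
\begin{equation} \label{x}
X_t=\int_{-\infty}^t g(t-s)\sigma_s W(ds),
\end{equation}
with a white noise $W$, an adapted \emph{intermittency} process $\sigma$ and a weight function $g$ that behaves like $x^\alpha$ near $0$. In models of turbulence, inference on $\sigma$ and on the \emph{smoothness parameter} $\alpha$ is based on sums of $p$-th absolute powers of $k$-th order differences of $X$. It rests on a stable central limit theorem, which appears in \cite{CHPP} in two versions: Theorem 3.2 there uses all differences and goes back to \cite{BCP11,BCP13}, while Theorem 4.5 uses differences separated by growing gaps.

Since $X$ is not a semimartingale, the established proof \cite{BCP09,BCP11,BCP13,CHPP} starts from the Gaussian case $\sigma\equiv1$. It expands the statistic in Wiener chaos, estimates contractions and applies the fourth moment theorems of \cite{NP,PT}. Tightness and stability are shown separately (see \cite{NN} for a later tightness argument based on Meyer's inequalities). The process $\sigma$ is then brought in by blocking. The remainder of this step is delicate; it was treated by fractional calculus in \cite{CNP}, and related weighted sums are handled by rough path methods in \cite{LW}. The work closest to ours is that of Chong \cite{C20,C19} on stochastic heat equations, who proves such results with Jacod's martingale limit theorem and notes that the method applies to moving averages too. His martingale is obtained by truncating at a growing number of lags and splitting the sum into large and small blocks, and tightness uses analysis on Wiener space. Martingale limit theorems also enter the recent work \cite{MPZ} on the Breuer--Major invariance principle.

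Our aim is to show that a martingale is available directly. The theorem assumes $k\geq2$ or $\alpha<0$, which amounts to $\alpha<k-1$. Because $|x|^p$ is even, the best prediction of a centered Gaussian summand $j$ steps ahead is essentially of size $j^{2\alpha-2k+1}$, and this is summable precisely when $\alpha<k-1$. The summands are therefore martingale differences plus a telescoping term. When they are weighted by $|\sigma|^p$, one summation by parts removes the telescoping term, since $|\sigma|^p$ is H\"older continuous of order greater than $1/2$. The martingale limit theorem then gives the mixed normal limit, stability and tightness at once. Apart from that theorem we use only standard stochastic calculus and the basic facts of regular variation.

The ingredients are classical. The decomposition is due to Gordin \cite{Gor}, and its combination with summation by parts is familiar from the theory of linear processes; see e.g.\ \cite{PS}. Our Lemma \ref{freeze} is a dyadic form of the splitting into several scales used in \cite{BCP11,BCP13}. The contribution of this paper is to show that these tools suffice for the whole theorem.

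One correction to the statement is unavoidable. For $k=1$, $p<1$ and $\frac{p-1}{2p}\leq\alpha<0$, a range that is excluded in \cite{BCP11} but included in \cite{CHPP}, the theorem can fail when $\sigma$ vanishes. In this range we prove it for every weight function and sampling scheme for which it is true for all admissible $\sigma$. For the remaining ones we prove it whenever $\sigma$ has no zeros.

Section \ref{definition} contains the notation, the assumptions and an estimate for the weight function. In Section \ref{limit} we state the theorem and give the counterexample. The theorem is proved in Appendix \ref{proofs}.

\section{Definitions and preliminary estimates} \label{definition}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\in\R},\PP)$, which we may take to satisfy the usual conditions. In \eqref{x}, $W$ is a Gaussian white noise on $\R$ whose restriction to $(-\infty,t]$ is $\F_t$-measurable and whose restriction to $(t,\infty)$ is independent of $\F_t$. The process $\sigma$ is adapted and c\`adl\`ag, $g\in L^2(\R)$ vanishes on $(-\infty,0]$, and $\int_{-\infty}^t g(t-s)^2\sigma_s^2ds<\infty$ a.s.\ for each $t$. The \emph{Gaussian core} $G$ is the process \eqref{x} with $\sigma\equiv1$, and $R(t):=\E[(G_t-G_0)^2]$.

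Fix $k\in\mathbb N$, $p>0$, $T>0$ and a sequence $\Delta_n\to0$. For $v=1,2$ put
\[
\Delta_{i,k}^{n,v}X:=\sum_{j=0}^k(-1)^j\binom kj X_{(i-vj)\Delta_n},\qquad
\tau_k(v\Delta_n)^2:=\E[|\Delta_{i,k}^{n,v}G|^2].
\]
We write the normalized power variations in the form
\begin{equation} \label{pv}
\bar V^{n,v}(X)_t:=\delta_n\sum_{i=i_v}^{[t/\delta_n]}|Y_i^v|^p,\qquad
Y_i^v:=\frac{\Delta^{n,v}_{t_i^v/\Delta_n,\,k}X}{\tau_k(v\Delta_n)},
\end{equation}
where $t_i^v$ is the time at which the $i$-th difference ends. There are two schemes.
\begin{itemize}
\item \emph{Without gaps}: $\delta_n=\Delta_n$, $t_i^v=i\delta_n$ and $i_v=vk$.
\item \emph{With gaps}: $\delta_n=u_n\Delta_n\to0$ for integers $u_n\to\infty$, $t_i^1=i\delta_n$, $t_i^2=(i-1)\delta_n+[u_n/2]\Delta_n$ and $i_v=v$.
\end{itemize}
Throughout, $n$ is large. Then \eqref{pv} gives exactly the statistics of Theorems 3.2 and 4.5 in \cite{CHPP}, respectively. In both schemes
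\begin{equation} \label{times}
(i-1)\delta_n<t_i^v\leq i\delta_n,\qquad\text{and}\qquad t_i^v\geq kv\Delta_n\quad\text{for } i\geq i_v .
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $N,N'$ for independent standard normal variables. We set $m_p:=\E[|N|^p]$ and $f(x):=|x|^p-m_p$. Positive constants $c,C$ may change from line to line; they do not depend on $n$, on time points or on summation indices.

\subsection{Assumptions}

Let $\alpha\in(-\frac12,0)\cup(0,\frac12)$ and $H:=\alpha+\frac12$. The functions $L$ and $L_R$ below are continuous on $(0,\infty)$ and slowly varying at $0$.

\medskip\noindent
(A1): We have $g^{(k)}(x)=x^{\alpha-k}L(x)$ for $x>0$, and $g^{(k)}\in L^2((\varepsilon,\infty))$ for all $\varepsilon>0$. The function $|g^{(k)}|$ is non-increasing on $(a,\infty)$ for some $a>0$, and
\[
F_t:=\int_1^\infty g^{(k)}(s)^2\sigma_{t-s}^2\,ds<\infty\quad\text{a.s.},\qquad t>0.
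\]

\noindent
(A2): We have $R(x)=x^{2H}L_R(x)$ for $x>0$.

\medskip\noindent
(A3-$\gamma$): For each $q>0$ there is a $C_q$ with $\E[|\sigma_t-\sigma_s|^q]\leq C_q|t-s|^{\gamma q}$ for $s,t\in\R$.

\medskip\noindent
These are conditions (A1)(ii)--(iii), (A2)(i) and (A3-$\gamma$) of \cite{CHPP}. The other conditions imposed there, in particular those on $R^{(2k)}$, will not be needed. By Kolmogorov's criterion, $\sigma$ is a.s.\ continuous under (A3-$\gamma$).

\subsection{Some consequences}

\subsubsection{Correlations of the Gaussian core} \label{corr}

For finite families of coefficients with $\sum_l a_l=\sum_m a_m'=0$ we have
\[
\E\Big[\sum_l a_lG_{l\Delta_n}\sum_m a_m'G_{m\Delta_n}\Big]=-\frac12\sum_{l,m}a_la_m'R(|l-m|\Delta_n).
\]
By (A2), the right side divided by $R(\Delta_n)$ converges to $\E[\sum_l a_lB^H_l\sum_m a_m'B^H_m]$, where $B^H$ is a fractional Brownian motion with Hurst parameter $H$. Hence the correlations of the variables $\Delta_{i,k}^{n,v}G$ converge to those of the corresponding differences of $B^H$, and $\tau_k(v\Delta_n)^2/R(\Delta_n)$ has a positive limit. Thus $(v\Delta_n)^k/\tau_k(v\Delta_n)$ is of the exact order
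\begin{equation} \label{rho}
\rho_n:=\Delta_n^kR(\Delta_n)^{-1/2}=\Delta_n^{k-H}L_R(\Delta_n)^{-1/2}.
\end{equation}

\subsubsection{The tail of the differenced weight function}

Suppressing $n$ and $v$, define
\[
\psi(x):=\frac1{\tau_k(v\Delta_n)}\sum_{j=0}^k(-1)^j\binom kj g(x-jv\Delta_n),\qquad
\pi(x):=\Big(\int_x^\infty\psi(y)^2dy\Big)^{1/2}.
\]
Then $\pi(0)=1$ and $Y_i^v=\int\psi(t_i^v-s)\sigma_sW(ds)$. Moreover,
\begin{equation} \label{average}
\psi(x)=\frac1{\tau_k(v\Delta_n)}\int_{[0,v\Delta_n]^k}g^{(k)}(x-y_1-\dots-y_k)\,dy,\qquad x>kv\Delta_n .
\end{equation}
From now on $b:=a+1$.

\begin{lem} \label{tail}
Assume (A1) and (A2). For any $\eta>0$ with $\eta\neq k-H$,
\[
\pi(x)\leq Cx^{-\eta}(\Delta_n^\eta+\rho_n),\qquad 0<x\leq b.
\]
\end{lem}

\begin{proof}
Since $\pi\leq1$, we may assume that $x\geq2kv\Delta_n$. Let $\Phi(y):=\|g^{(k)}\|_{L^2((y,\infty))}$. Minkowski's inequality in \eqref{average} gives $\pi(x)\leq C\rho_n\Phi(x/2)$.

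We now use the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[1.2.1, 1.5.6 and 1.5.8]{BGT}. By the last of these, $\Phi(y)^2\sim y\,g^{(k)}(y)^2/(2k-2H)$ as $y\downarrow0$. On $[v\Delta_n,(k+2)v\Delta_n]$ the function $g^{(k)}$ has constant sign and modulus at least $c|g^{(k)}(\Delta_n)|$. So \eqref{average} yields
\[
1\geq\int_{(k+1)v\Delta_n}^{(k+2)v\Delta_n}\psi(y)^2dy\geq c\rho_n^2\Delta_n\,g^{(k)}(\Delta_n)^2\geq c\rho_n^2\Phi(\Delta_n)^2 .
\]
The function $y^\eta\Phi(y)$ varies regularly at $0$ with index $\eta+H-k\neq0$. If the index is positive, the function is bounded on $(0,b]$. If it is negative, the function is at most $C\Delta_n^\eta\Phi(\Delta_n)$ on $[\Delta_n,b]$ by Potter's bounds. In either case $\rho_n\Phi(y)\leq Cy^{-\eta}(\rho_n+\Delta_n^\eta)$ on $[\Delta_n,b]$, and we take $y=x/2$.
\end{proof}

\section{The central limit theorem} \label{limit}

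We write $\ucp$ for convergence in probability, uniformly on $[0,T]$. The notation $Z^n\stab Z$ stands for stable convergence in $\mathbb D^2([0,T])$ with the uniform topology: $\E[\phi(Z^n)V]\to\E'[\phi(Z)V]$ for all bounded continuous $\phi$ and bounded $\F$-measurable $V$, where $Z$ lives on an extension of the probability space. Define the $2\times2$ matrix $\Lambda$ by
\begin{equation} \label{lambda}
\Lambda^{vv'}:=
\begin{cases}
\lim_{n}\Delta_n^{-1}\mathrm{cov}\big(\bar V^{n,v}(B^H)_1,\bar V^{n,v'}(B^H)_1\big)&\text{without gaps},\\[1mm]
(m_{2p}-m_p^2)1_{\{v=v'\}}&\text{with gaps},
\end{cases}
\end{equation}
where the differences of $B^H$ are normalized to have variance one. The existence of the limit is part of the proof.

\begin{theo} \label{main}
Let (A1), (A2) and (A3-$\gamma$) hold, with $\gamma\in(0,1)$ and $\gamma(p\wedge1)>1/2$, and let $\alpha<0$ if $k=1$. In the exceptional range
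\begin{equation} \label{exc}
k=1,\qquad p<1,\qquad \frac{p-1}{2p}\leq\alpha<0,
\end{equation}
suppose also that at least one of the following holds:
\[
\text{\rm(a)}\quad\rho_n^p=o(\delta_n^{1/2}),\qquad\qquad\text{\rm(b)}\quad\text{a.s., $\sigma$ has no zero in $[0,T]$.}
\]
Then, with or without gaps,
\begin{equation} \label{clt}
Z_t^n:=\delta_n^{-1/2}\Big(\bar V^{n,v}(X)_t-m_p\int_0^t|\sigma_s|^pds\Big)_{v=1,2}\stab\int_0^t|\sigma_s|^p\Lambda^{1/2}dB_s,
\end{equation}
where $B$ is a two-dimensional Brownian motion independent of $\F$.
\end{theo}

The proof is given in Appendix \ref{proofs}.

\begin{rem}
The display in \cite[Theorem 3.2]{CHPP} has the covariance matrix in place of its square root. This is a misprint, and the square root is used in Section 4 of that paper. \qed
\end{rem}

\begin{rem} \label{range}
The hypotheses imply $p>1/2$ and $k-H>1/2$, and $k-H>1$ if $k\geq2$. Outside the range \eqref{exc} we therefore have $(k-H)(p\wedge1)>1/2$, and \eqref{rho} shows that
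\begin{equation} \label{small}
\rho_n^{p\wedge1}=o(\delta_n^{1/2}).
\end{equation}
Inside that range, \eqref{small} is condition (a). \qed
\end{rem}

Neither (a) nor (b) is assumed in \cite{CHPP}. The next result shows that (a) is necessary if \eqref{clt} is to hold for all admissible $\sigma$.

\begin{prop} \label{counter}
In the range \eqref{exc}, let $g$ satisfy (A1) and (A2), and suppose that (a) fails. Then \eqref{clt} is false for $\sigma_s=(1-|s+1|)^+$, although this $\sigma$ satisfies $F_t<\infty$ and (A3-$\gamma$) for every $\gamma\in(0,1)$.
\end{prop}

\begin{proof}
The last assertion holds because $\sigma$ is bounded and Lipschitz. As $\sigma=0$ on $[0,T]$, \eqref{clt} would give $\delta_n^{-1/2}V_n\toop0$ for $V_n:=\bar V^{n,1}(X)_T$. Choose $\varepsilon<T\wedge\frac12$ such that $g'$ has no zero in $(0,3\varepsilon]$. The $Y_i^1$ are centered Gaussian, and for $\Delta_n\leq t_i^1\leq\varepsilon$ formula \eqref{average} gives
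\[
\E[|Y_i^1|^2]\geq\int_{-2\varepsilon}^{-\varepsilon}\psi(t_i^1-s)^2\sigma_s^2\,ds\geq c\rho_n^2 .
\]
Hence $\E[V_n]\geq c\rho_n^p$. By Minkowski's inequality $\|V_n\|_2\leq m_{2p}^{1/2}m_p^{-1}\E[V_n]$, so the Paley--Zygmund inequality yields $\PP(V_n\geq\frac12\E[V_n])\geq m_p^2/(4m_{2p})$. Thus $\delta_n^{-1/2}V_n\toop0$ forces (a).
\end{proof}

\begin{rem}
The kernel $g(x)=x^\alpha e^{-\lambda x}$ satisfies all assumptions of \cite{CHPP} for $k=1$, with $R(x)\sim cx^{2H}$; see \cite[Section 5]{BCP11}. Without gaps, (a) then fails throughout \eqref{exc}. With gaps it fails when $\alpha>\frac{p-1}{2p}$ and $u_n$ grows slowly enough. For Kolmogorov's value $\alpha=-1/6$ the powers concerned are $1/2<p\leq3/4$. By (b), models with strictly positive intermittency are not affected. \qed
\end{rem}

\appendix

\section{Proof of Theorem \ref{main}} \label{proofs}

We write $\delta=\delta_n$ and $\E_i=\E[\,\cdot\,|\F_{i\delta}]$, and omit $n$ and $v$ where possible. We shall approximate $Z^n$ by a martingale and apply the following case of Jacod's theorem \cite{J97}; see \cite[Theorem IX.7.28]{JS} or \cite[Theorem 2.2.15]{JP}. Here $W_t:=W((0,t])$.

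\begin{theo}[Jacod] \label{jacod}
Let $\zeta_i=\zeta_i^n$ be square integrable, $\F_{i\delta}$-measurable random vectors with $\E_{i-1}\zeta_i=0$, and let $\Sigma$ be a continuous adapted process of non-negative definite matrices. Suppose that for every $t\leq T$, with sums over $1\leq i\leq[t/\delta]$,
\begin{gather*}
\sum\E_{i-1}[\zeta_i\zeta_i^\top]\toop\int_0^t\Sigma_sds,\qquad
\sum\E_{i-1}[|\zeta_i|^4]\toop0,\\
\sum\E_{i-1}[\zeta_i(M_{i\delta}-M_{(i-1)\delta})]\toop0,
\end{gather*}
the last for $M=W$ and for every bounded martingale $M$ orthogonal to $W$. Then $\sum_{i=1}^{[t/\delta]}\zeta_i\stab\int_0^t\Sigma_s^{1/2}dB_s$, with a Brownian motion $B$ independent of $\F$.
\end{theo}

The references use the Skorokhod topology, which makes no difference since the limit is continuous.

Fix $\kappa\in(\frac12,k-H)$, and fix $\eta<\gamma$ with $\eta\neq k-H$ and $\eta(p\wedge1)>\frac12$. By \eqref{rho}, $\rho_n\leq C\Delta_n^\kappa$. Let $h$ be the function $\psi1_{(0,b]}$ divided by its $L^2$-norm $(1-\pi(b)^2)^{1/2}$. Lemma \ref{tail} with exponent $\kappa$ gives $\pi(b)\to0$ and
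\begin{equation} \label{htail}
\|h\|_{L^2((x,\infty))}\leq C(\Delta_n/x)^\kappa,\qquad x>0.
\end{equation}
The Gaussian counterparts of the $Y_i^v$ are the standard normal variables
\[
U_i^v:=\int h(t_i^v-s)W(ds),\qquad i\geq1.
\]
We shall repeatedly use the inequality
\begin{equation} \label{power}
\big\||V|^p-|V'|^p\big\|_2\leq C\|V-V'\|_4^{p\wedge1},
\end{equation}
valid when $V,V'$ range over a family that is bounded in every $L^q$. It follows from subadditivity if $p\leq1$, and from the mean value theorem and H\"older's inequality if $p>1$.

\subsection{Freezing the intermittency}

We first localize. Since $\sigma_{-s}^2\leq2\sigma_{1-s}^2+2(\sigma_{1-s}-\sigma_{-s})^2$, the finiteness of $F_1$ and (A3-$\gamma$) imply that $F_0<\infty$ a.s. Hence the events
\[
\Omega_K:=\Big\{|\sigma_{-b}|+\int_b^\infty g^{(k)}(s)^2\sigma_{-s}^2ds\leq K\Big\}\in\F_{-b}
\]
have probability tending to one as $K\to\infty$. It suffices to prove \eqref{clt} under $\PP(\,\cdot\,|\Omega_K)$, and we use this measure from now on. Under it, $W$ is still an adapted white noise on $(-b,\infty)$, condition (A3-$\gamma$) still holds, and $(\sigma_s)_{s\in[-b,T]}$ is bounded in every $L^q$. Furthermore,
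\begin{equation} \label{past}
\Big\|\int_{-\infty}^{-b}\psi(t-s)\sigma_sW(ds)\Big\|_q\leq C\rho_n,\qquad t\geq kv\Delta_n,\quad q\geq2 .
\end{equation}
Indeed, \eqref{average} and the monotonicity in (A1) give $|\psi(t-s)|\leq C\rho_n|g^{(k)}(-s)|$ for $s\leq-b$. So the quadratic variation of the integral is at most $CK\rho_n^2$ on $\Omega_K$. To obtain \eqref{past}, stop the integral when its quadratic variation exceeds this level and apply Burkholder's inequality under the original measure.

\begin{lem} \label{freeze}
Let $\varepsilon_n:=\delta^\eta+\rho_n$. For $q\geq2$ and $i_v\leq i\leq T/\delta$,
\[
\|Y_i-\sigma_{(i-1)\delta}U_i\|_q\leq C\varepsilon_n .
\]
\end{lem}

\begin{proof}
Put $t=t_i^v$, $x_j=2^{-j}b$ and $I_j=(t-x_j,t-x_{j+1}]$ for $j\geq0$. Then
\begin{multline*}
\int_{I_j}\psi(t-s)\sigma_sW(ds)-\sigma_t\int_{I_j}\psi(t-s)W(ds)\\
=\int_{I_j}\psi(t-s)(\sigma_s-\sigma_{t-x_j})W(ds)+(\sigma_{t-x_j}-\sigma_t)\int_{I_j}\psi(t-s)W(ds).
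\end{multline*}
Apply the inequalities of Burkholder and Minkowski to the first term on the right, whose integrand is adapted, and H\"older's inequality to the second. By Lemma \ref{tail}, both have $L^q$-norm at most
\[
Cx_j^\gamma\pi(x_{j+1})\leq Cx_j^{\gamma-\eta}\varepsilon_n .
\]
Summing the geometric series, we get
\[
\Big\|\int_{t-b}^t\psi(t-s)\sigma_sW(ds)-\sigma_t\int_{t-b}^t\psi(t-s)W(ds)\Big\|_q\leq C\varepsilon_n .
\]
The first integral differs from $Y_i$ by the integral in \eqref{past} and an integral over $(-b,t-b]$, whose norm is at most $C\pi(b)$. The second integral equals $(1-\pi(b)^2)^{1/2}U_i$. It remains to note that $\pi(b)\leq C\varepsilon_n$ and $\|(\sigma_t-\sigma_{(i-1)\delta})U_i\|_q\leq C\delta^\gamma$.
\end{proof}

\subsection{Reduction to a martingale}

The next bound is the key to the proof. For $q=2$ it expresses the familiar fact that $f$ has Hermite rank two.

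\begin{lem} \label{predict}
For $q\geq2$, $i\geq0$ and $j\geq1$ we have $\|\E_if(U_{i+j})\|_q\leq Cj^{-2\kappa}$.
\end{lem}

\begin{proof}
Splitting the integral at time $i\delta$, write $U_{i+j}=rN+\sqrt{1-r^2}N'$, where $r\geq0$, $N$ is $\F_{i\delta}$-measurable and $N'$ is independent of $\F_{i\delta}$. By \eqref{times}, \eqref{htail} and $r\leq1$ we have $r\leq Cj^{-\kappa}$. It is thus enough to bound the norm by $Cr^2$, and we may assume that $r^2\leq1/2$. The function $\varphi(y):=\E[|y+N'|^p]$ is smooth and even, and it grows like $|y|^p$. Hence $|\varphi(y)-\varphi(0)|\leq Cy^2(1+|y|^p)$. The bound now follows from
\[
\E_if(U_{i+j})=(1-r^2)^{p/2}\varphi\big(rN/\sqrt{1-r^2}\big)-\varphi(0). \qedhere
\]
\end{proof}

Let $\xi_i:=(f(U_i^1),f(U_i^2))^\top$. Following Gordin \cite{Gor}, define
\begin{equation} \label{gordin}
\chi_i:=\sum_{j\geq1}\E_i\xi_{i+j},\qquad
D_i:=\xi_i+\chi_i-\chi_{i-1}=\sum_{j\geq0}(\E_i-\E_{i-1})\xi_{i+j}.
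\end{equation}
Since $2\kappa>1$, Lemma \ref{predict} shows that $(\chi_i)_{i\geq0}$ and $(D_i)_{i\geq1}$ are bounded in every $L^q$, uniformly in $n$. For each $n$ the $D_i$ are stationary martingale differences. They are functionals of $W$ restricted to $(-b,\infty)$, and they do not change when $W$ is replaced by $-W$. Put
\[
\theta_i:=|\sigma_{i\delta}|^p,\qquad\zeta_i:=\delta^{1/2}\theta_{i-1}D_i .
\]

\begin{lem} \label{reduce}
We have $Z_t^n-\sum_{i=1}^{[t/\delta]}\zeta_i\ucp0$.
\end{lem}

\begin{proof}
Fix a component $v$ and let $\ell=[t/\delta]$. By \eqref{gordin}, the difference equals $S_t^1+S_t^2+S_t^3$, where
\begin{align*}
S_t^1&:=\delta^{1/2}\sum_{i=1}^\ell\big(|Y_i|^p1_{\{i\geq i_v\}}-|\sigma_{(i-1)\delta}U_i|^p\big),\\
S_t^2&:=m_p\delta^{-1/2}\Big(\delta\sum_{i=1}^\ell\theta_{i-1}-\int_0^t|\sigma_s|^pds\Big),\\
S_t^3&:=\delta^{1/2}\sum_{i=1}^\ell\theta_{i-1}(\chi_{i-1}-\chi_i)
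=\delta^{1/2}\Big(\theta_0\chi_0-\theta_\ell\chi_\ell+\sum_{i=1}^\ell(\theta_i-\theta_{i-1})\chi_i\Big).
\end{align*}
Let $\beta:=\gamma(p\wedge1)>1/2$. By \eqref{power}, $\||\sigma_t|^p-|\sigma_s|^p\|_2\leq C|t-s|^\beta$ on $[0,T]$. Also, $\sigma$ is a.s.\ bounded on $[0,T]$, and $\E[\max_{i\leq T/\delta}|\chi_i|^4]\leq C/\delta$. Taking absolute values term by term, we obtain
\[
\sup_{t\leq T}\big(|S_t^2|+|S_t^3|\big)=O_\PP\big(\delta^{\beta-1/2}+\delta^{1/4}\big).
\]
In $S^1$, the terms with $i<i_v$ contribute $O_\PP(\delta^{1/2})$. By \eqref{power} and Lemma \ref{freeze}, the absolute values of the others add up to $O_\PP(\delta^{-1/2}\varepsilon_n^{p\wedge1})$. This tends to zero under \eqref{small}, because $\eta(p\wedge1)>1/2$.

By Remark \ref{range}, only the range \eqref{exc} under condition (b) is left. Here we use $||x|^p-|y|^p|\leq|y|^{p-1}|x-y|$, which holds for $p<1$ and $y\neq0$. It bounds the contribution of the terms with $i\geq i_v$ by
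\[
\Big(\min_{s\in[0,T]}|\sigma_s|\Big)^{p-1}\delta^{1/2}\sum_{i=i_v}^{[T/\delta]}|U_i|^{p-1}\,|Y_i-\sigma_{(i-1)\delta}U_i| .
\]
The first factor is a.s.\ finite, and $\E[|N|^{2p-2}]<\infty$ because $p>1/2$. By the Cauchy--Schwarz inequality and Lemma \ref{freeze}, the expression is $O_\PP(\delta^{-1/2}\varepsilon_n)$. This tends to zero, since $\varepsilon_n\leq C\delta^{\eta\wedge\kappa}$.
\end{proof}

\subsection{Convergence of the martingale}

It remains to identify the variance of $D_i$ and to prove a law of large numbers for its conditional variance.

\begin{lem} \label{variance}
We have $\E[D_1D_1^\top]\to\Lambda$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $c_n(j):=\E[\xi_i\xi_{i+j}^\top]$, $j\in\Z$, be the covariances of the stationary sequence $(\xi_i)$. Lemma \ref{predict} gives $|c_n(j)|\leq C(1+|j|)^{-2\kappa}$. For fixed $n$, take covariance matrices in $\sum_{i=1}^\ell\xi_i=\sum_{i=1}^\ell D_i+\chi_0-\chi_\ell$, divide by $\ell$ and let $\ell\to\infty$. This gives
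\[
\E[D_1D_1^\top]=\sum_{j\in\Z}c_n(j),
\]
and by dominated convergence we may let $n\to\infty$ term by term. The entries of $c_n(j)$ are $\Gamma(\E[U_i^vU_{i+j}^{v'}])$, where $\Gamma(r):=\E[f(N)f(rN+\sqrt{1-r^2}N')]$ is continuous, $\Gamma(0)=0$ and $\Gamma(1)=m_{2p}-m_p^2$.

With gaps, any two of the times $t_i^v$ are at least $[u_n/2]\Delta_n$ apart. By \eqref{htail} and the Cauchy--Schwarz inequality, the correlation of two different variables $U_i^v$ is then $O(u_n^{-\kappa})$. Only the diagonal of $c_n(0)$ survives, as required.

Without gaps, Section \ref{corr} and $\|h-\psi\|_{L^2}\to0$ show that $c_n(j)$ converges to the corresponding covariance $c(j)$ for $B^H$, which does not depend on $n$ by self-similarity. The series $\sum_jc(j)$ converges absolutely, so the limit in \eqref{lambda} exists and equals its sum.
\end{proof}

Let $\bar D_i\in\R^3$ be the vector $D_i$ with the third coordinate $\delta^{-1/2}(W_{i\delta}-W_{(i-1)\delta})$ appended, and let $Q_i:=\E_{i-1}[\bar D_i\bar D_i^\top]$.

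\begin{lem} \label{lln}
For every continuous process $w$ and every $t\leq T$,
\[
\delta\sum_{i=1}^{[t/\delta]}w_{(i-1)\delta}\,Q_i\toop\begin{pmatrix}\Lambda&0\\0&1\end{pmatrix}\int_0^tw_s\,ds .
\]
\end{lem}

\begin{proof}
The sum $\delta\sum_{i\leq T/\delta}|Q_i|$ is bounded in $L^1$, and $w$ is a uniform limit of step processes on deterministic grids. So it suffices to treat $w\equiv1$. The mean $\E[Q_i]=\E[Q_1]$ converges to the stated matrix, by Lemma \ref{variance} and because $D_i$ is even in $W$ while the third coordinate is odd. We must show that $\delta\sum_{i\leq t/\delta}(Q_i-\E[Q_i])\toop0$.

Fix integers $J,m\geq2$. In the last sum in \eqref{gordin}, keep only the terms with $j\leq J$, and restrict the integral defining each $U_{i+j}^v$ to $s>(i-m)\delta$. This turns $\bar D_i$ and $Q_i$ into variables $\tilde D_i$ and $\tilde Q_i$ that depend only on the restriction of $W$ to $((i-m)\delta,i\delta]$. The $\tilde Q_i$ are bounded in $L^2$ uniformly in $n$, and $\tilde Q_i$ and $\tilde Q_{i'}$ are independent when $|i-i'|\geq m$. Therefore $\delta\sum_{i\leq t/\delta}(\tilde Q_i-\E[\tilde Q_i])\to0$ in $L^2$.

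On the other hand, Lemma \ref{predict}, \eqref{htail} and \eqref{power} give
\[
\|\bar D_i-\tilde D_i\|_2\leq C\big(J^{1-2\kappa}+Jm^{-\kappa(p\wedge1)}\big),
\]
with $C$ independent of $J$ and $m$. Choosing first $J$ and then $m$ large makes this arbitrarily small, uniformly in $i$ and $n$. As $\bar D_i$ is bounded in $L^2$, the same is true of $\|Q_i-\tilde Q_i\|_1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check the conditions of Theorem \ref{jacod} for $\zeta_i=\delta^{1/2}\theta_{i-1}D_i$ and $\Sigma_s=|\sigma_s|^{2p}\Lambda$. Lemma \ref{lln} with $w=|\sigma|^{2p}$ gives the first condition, and with $w=|\sigma|^p$ it gives the third for $M=W$. The second holds because $\sum_{i\leq T/\delta}\E[|\zeta_i|^4]\leq C\delta$. Finally, $D_i$ is a square integrable functional of $W$ up to time $i\delta$ with $\E_{i-1}D_i=0$. By It\^o's representation theorem it is a stochastic integral with respect to $W$ over $((i-1)\delta,i\delta]$. So every term in the third condition vanishes when $M$ is orthogonal to $W$. Theorem \ref{jacod} and Lemma \ref{reduce} now yield \eqref{clt}.
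\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP09} O.E. Barndorff-Nielsen, J.M. Corcuera and M. Podolskij (2009): Power variation for Gaussian processes with stationary increments. \emph{Stochastic Process. Appl.} 119, 1845--1865.

\bibitem{BCP11} O.E. Barndorff-Nielsen, J.M. Corcuera and M. Podolskij (2011): Multipower variation for Brownian semistationary processes. \emph{Bernoulli} 17, 1159--1194.

\bibitem{BCP13} O.E. Barndorff-Nielsen, J.M. Corcuera and M. Podolskij (2013): Limit theorems for functionals of higher order differences of Brownian semi-stationary processes. In \emph{Prokhorov and Contemporary Probability Theory}, Springer, 69--96.

\bibitem{BS09} O.E. Barndorff-Nielsen and J. Schmiegel (2009): Brownian semistationary processes and volatility/intermittency. In \emph{Advanced Financial Modelling}, de Gruyter, 1--26.

\bibitem{BGT} N.H. Bingham, C.M. Goldie and J.L. Teugels (1987): \emph{Regular Variation}. Cambridge University Press.

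\bibitem{C20} C. Chong (2020): High-frequency analysis of parabolic stochastic PDEs. \emph{Ann. Statist.} 48, 1143--1167.

\bibitem{C19} C. Chong (2019): High-frequency analysis of parabolic stochastic PDEs with multiplicative noise. arXiv:1908.04145.

\bibitem{CHPP} J.M. Corcuera, E. Hedevang, M.S. Pakkanen and M. Podolskij (2013): Asymptotic theory for Brownian semi-stationary processes with application to turbulence. \emph{Stochastic Process. Appl.} 123, 2552--2574. Statements are quoted from arXiv:1211.4221.

\bibitem{CNP} J.M. Corcuera, D. Nualart and M. Podolskij (2014): Asymptotics of weighted random sums. arXiv:1402.1414.

\bibitem{Gor} M.I. Gordin (1969): The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} 10, 1174--1176.

\bibitem{J97} J. Jacod (1997): On continuous conditional Gaussian martingales and stable convergence in law. In \emph{S\'eminaire de Probabilit\'es XXXI}, Springer, 232--246.

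\bibitem{JP} J. Jacod and P. Protter (2012): \emph{Discretization of Processes}. Springer.

\bibitem{JS} J. Jacod and A.N. Shiryaev (2003): \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

\bibitem{LW} Y. Liu and X. Wang (2023): Power variations and limit theorems for stochastic processes controlled by fractional Brownian motions. arXiv:2309.03629.

\bibitem{MPZ} P. Mansanarez, G. Poly and G. Zheng (2026): Breuer--Major--Donsker invariance principle. arXiv:2607.11469.

\bibitem{NN} I. Nourdin and D. Nualart (2020): The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176, 203--218.

\bibitem{NP} D. Nualart and G. Peccati (2005): Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33, 177--193.

\bibitem{PT} G. Peccati and C.A. Tudor (2005): Gaussian limits for vector-valued multiple stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII}, Springer, 247--262.

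\bibitem{PS} P.C.B. Phillips and V. Solo (1992): Asymptotics for linear processes. \emph{Ann. Statist.} 20, 971--1001.

\end{thebibliography}

\end{document}
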